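\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{Optimal confidence sets for the root of a nearest-neighbor tree\\ in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Points fall one after another, uniformly in the $d$-dimensional torus, and each is joined to the closest point already present. Given the resulting tree and the positions of its vertices, how many vertices must one name to capture the first one with probability $1-\eps$? Brandenberger, Marcussen, Mossel and Sudan \cite{BMMS} answered this question for $d=1$. For $d\ge2$, they left a gap between $\log(1/\eps)/\log\log(1/\eps)$ and the exponential of this quantity. We prove that the answer has order $\log(1/\eps)$ in every sufficiently large dimension. The lower bound holds for all $d\ge 2$. For the upper bound, we show that the number of vertices which could possibly be the root has an exponential tail, uniformly in the size of the tree. The proof builds on the encoding of ancestral paths by records, due to Basdevant and Singh \cite{BS}.
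\end{abstract}

\section{Introduction}

We consider the problem of locating the first vertex of a random tree that grows in space. Let $X_1,X_2,\ldots$ be independent uniform points of the flat torus $\T=\mathbb{R}^d/\mathbb{Z}^d$, and join each $X_j$, $j\ge2$, to the nearest of $X_1,\ldots,X_{j-1}$. The first $n$ points span a tree $T_n$, known as the random nearest-neighbor tree. An observer is shown the points and edges of $T_n$ with the labels erased, and has to name a few points among which the root $X_1$ is likely to be found.

\medskip

This tree goes back to Steele \cite{Steele}. Its edge lengths were studied by Penrose and Wade \cite{PW}, and its combinatorial structure by Lichev and Mitsche \cite{LM}, who asked whether the root can be found with a number of guesses independent of $n$. The question is modeled on the uniform attachment tree, in which every new vertex picks its parent uniformly. There, the number of guesses needed for an error probability $\eps$ is $\exp(\Theta(\sqrt{\log(1/\eps)}))$, by results of Bubeck, Devroye and Lugosi \cite{BDL} and of Addario-Berry, Fontaine, Khanfir, Langevin and T\^etu \cite{AFKLT}.

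The geometric problem described above was taken up by Brandenberger, Marcussen, Mossel and Sudan \cite{BMMS}, who call it \emph{embedded root finding}. Let $K_d(\eps)$ be the smallest $K$ for which some algorithm, possibly randomized, returns at most $K$ points and satisfies
\[
\liminf_{n\to\infty}\P(X_1\text{ is returned})\ge 1-\eps .
\]
They proved that $K_1(\eps)$ has order $\log(1/\eps)/\log\log(1/\eps)$ and that, for fixed $d\ge2$ and small $\eps$,
\begin{equation}\label{eq:known}
c\,\frac{\log(1/\eps)}{\log\log(1/\eps)}\;\le\; K_d(\eps)\;\le\;\exp\Bigl(C\,\frac{\log(1/\eps)}{\log\log(1/\eps)}\Bigr).
\end{equation}
To our knowledge, these are the best bounds in the literature. In particular, it was not known in any dimension $d\ge2$ whether a polylogarithmic number of guesses suffices.

\medskip

Our main tool comes from a different problem. To study a coloring process on regular trees, Basdevant and Singh \cite{BS} reveal the ancestors of a vertex one at a time and keep track of the region explored so far. They observe that the amounts of \emph{new} territory explored at successive steps are the waiting times of a record process, whatever the shape of that region. We use a continuum version of this observation to count paths in the nearest-neighbor tree, at a cost per edge which does not depend on $d$. We combine it with an idea from \cite{BMMS}: a vertex lying in a suitable region attached to an edge cannot be the root. In high dimension, few paths avoid all such regions.

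\subsection{Main results}

Unless they are called absolute, the constants $c,C>0$ may depend on $d$ and may change from line to line.

\subsubsection{The size of optimal confidence sets}

\begin{theorem}[\textbf{Embedded root finding}]\label{thm:K}
There is an absolute constant $d_0$ for which the following assertions hold.
\begin{enumerate}
\item For every $d\ge2$, we have $K_d(\eps)\ge c\log(1/\eps)$ for all small enough $\eps$.
\item For every $d\ge d_0$, we have $K_d(\eps)\le C\log(1/\eps)$ for all $\eps\le1/2$. This size is achieved, with error probability at most $\eps$ for every $n$, by an algorithm running in time $O(n^3)$.
\end{enumerate}
In particular, $K_d(\eps)=\Theta(\log(1/\eps))$ for every $d\ge d_0$.
\end{theorem}

Item 1 shows that the rate found in dimension one fails in all other dimensions. Item 2 may be more surprising. The nearest-neighbor tree is often compared with uniform attachment when $d$ is large (see \cite{LM}). Yet, in every fixed large dimension, its root is much easier to find once the positions are given.

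\subsubsection{The set of possible roots}

Call a vertex $v$ of $T_n$ a \emph{possible root} if the same $n$ points can be inserted in some order which starts with $v$ and produces the same edges. Such orders are called feasible in \cite{BMMS}. The set $\cR_n$ of possible roots is a function of the observation, and it always contains $X_1$. Appending $X_{n+1}$ to a feasible order gives a feasible order, so $\cR_n$ increases to a limit $\cR_\infty$.

\begin{theorem}[\textbf{The number of possible roots}]\label{thm:R}
With $d_0$ as above, the following assertions hold for all $k\ge1$.
\begin{enumerate}
\item For every $d\ge2$, we have $\P(\sharp\cR_\infty\ge k)\ge e^{-Ck}$.
\item For every $d\ge d_0$, we have $\P(\sharp\cR_\infty\ge k)\le Ce^{-ck}$.
\end{enumerate}
\end{theorem}

Thus, in high dimension, the root can be confined \emph{with certainty} to a set whose size stays bounded as the tree grows. Nothing similar holds for uniform attachment, where every vertex is a possible root.

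\begin{remark}
Our upper bounds do not cover the dimensions $2\le d<d_0$, and the value of $d_0$ given by the proof is large. We expect both theorems to hold with $d_0=2$, but we have no proof of this. Our argument needs two balls whose centers are half a radius apart to overlap very little, which fails in low dimension.
\end{remark}

\subsection*{Outline of the paper}

Section \ref{s:process} embeds the tree in continuous time and shows that all possible roots belong to a subtree $\cS$ of bounded degree, made of the vertices whose ancestral path is uncovered. It also contains two estimates valid in every dimension: the record encoding of a path, and a bound on the probability that a space-time region contains no lonely point.

Section \ref{s:upper} proves the upper bounds. If $\cS$ is large, it contains many well separated paths of length $d^2$, each starting close to another one. We bound the probability of such a family and sum over all families, in the manner of a Peierls argument.

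Section \ref{s:lower} proves the lower bounds and can be read independently. It exhibits a tree on a perturbed grid in which every vertex is a possible root, and which appears with only exponentially small probability.

\section{The ancestral process}\label{s:process}

\subsection{Construction and uncovered vertices}

We write $|x-y|$ for the distance on $\T$ and $B(x,r)$ for the open ball. Let $\omega(r)$ be the volume of a Euclidean ball of radius $r$ in $\mathbb{R}^d$. Then $\vol B(x,r)\le\omega(r)$, with equality if $r\le 1/2$. For $s>0$, define the radii $\rho(s)$ and $r_s$ by
\[
\omega(\rho(s))=\frac1s,\qquad \omega(r_s)=\frac1{3s}.
\]

Let $\Pi$ be a Poisson process of unit intensity on $\T\times(0,\infty)$. A point $v=(x_v,t_v)$ of $\Pi$ is a vertex with position $x_v$ and birth time $t_v$. Listed by birth time, the positions are independent and uniform, so we take them as $X_1,X_2,\ldots$. Each vertex $v$ other than the root has a parent $p(v)$, the nearest older vertex. We set
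\[
\ell_v:=|x_v-x_{p(v)}|,\qquad B_v:=B(x_v,\ell_v),\qquad \Gamma(v):=\{v,p(v),p(p(v)),\ldots\},
\]
with $\ell_v=\infty$ for the root. By construction, $B_v$ contains no vertex older than $v$.

\begin{defi}
A vertex $u$ \emph{covers} a vertex $w$ if $u\notin\Gamma(w)$ and $x_w\in B_u$. We denote by $\cS$ the set of vertices $v$ such that no vertex of $\Gamma(v)$ is covered.
\end{defi}

The set $\cS$ is a subtree containing the root.

\begin{lemma}\label{lem:S}
We have $\cR_\infty\subset\cS$. Moreover, every vertex has at most $\kappa:=3^d$ children in $\cS$.
\end{lemma}

\begin{proof}
Let $v\in\cR_n$ and suppose that $u$ covers some $w\in\Gamma(v)$. Then $u$ is older than $w$. The vertices of $\Gamma(v)\setminus\Gamma(w)$ are younger than $w$, so $u\notin\Gamma(v)$. The path $\Gamma(u)$ meets $\Gamma(v)$ at a vertex older than $u$, hence at a strict ancestor of $w$. Therefore the path from $u$ to $v$ in $T_n$ begins with the edge $\{u,p(u)\}$ and passes through $w$. In a feasible order starting with $v$, the vertex $u$ must then attach to $p(u)$ and come after $w$. This is impossible, since $w$ is strictly closer to $u$ than $p(u)$ is.

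Now let $v,v'\in\cS$ be two children of $w$, with $v$ the older one. Then $|x_v-x_{v'}|\ge\ell_{v'}$. We also have $|x_v-x_{v'}|\ge\ell_v$, because $v$ does not cover $v'$. So the shortest vectors from $x_w$ to $x_v$ and to $x_{v'}$ form an angle of at least $\pi/3$. By a volume comparison, there are at most $3^d$ unit vectors at mutual distance at least $1$.
\end{proof}

\subsection{Preliminary estimates}

We use two standard formulas for a unit Poisson process; see \cite[Chapters 3 and 4]{LP}. For nonnegative measurable $f$, they read
\[
\E\exp\sum_{z\in\Pi}f(z)=\exp\int(e^{f}-1),\qquad
\E\sum_{F}f(F,\Pi\setminus F)=\int\E f(F,\Pi)\,dF.
\]
In the second one, the Mecke formula, $F$ ranges over the tuples of distinct points of $\Pi$ of a given length.

\medskip

Our first estimate is the continuum form of the record encoding of \cite[Section 2.1]{BS}. Consider positions $x_0,\ldots,x_M$ and times $t_1,\ldots,t_M$, and think of $x_{j-1}$ as the parent of $x_j$. Define
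\begin{equation}\label{eq:zeta}
B_j:=B(x_j,|x_j-x_{j-1}|),\qquad W_j:=\bigcup_{i>j}B_i,\qquad \zeta_j:=t_j\vol(B_j\setminus W_j).
\end{equation}
When the path is revealed backward from $x_M$, the set $W_j$ is the region already explored on reaching $x_j$, and $\zeta_j/t_j$ is the new volume explored to find its parent.

\begin{lemma}\label{lem:record}
For fixed $x_0,t_1,\ldots,t_M$ and measurable $\varphi\ge0$,
\[
\int_{\T^M}\prod_{j=1}^M 1_{\{x_{j-1}\notin W_j\}}\,\varphi(\zeta_j)\;dx_1\cdots dx_M\;\le\;\prod_{j=1}^M\frac1{t_j}\int_0^\infty\varphi(\zeta)\,d\zeta .
\]
\end{lemma}

\begin{proof}
The integrand is invariant under a common translation of $x_0,\ldots,x_M$. We may therefore fix $x_M$ instead of $x_0$, and integrate over $x_0,x_1,\ldots,x_{M-1}$ in this order. The $j$-th factor depends only on $x_{j-1},\ldots,x_M$. Given $x_j,\ldots,x_M$, the function $r\mapsto\vol(B(x_j,r)\setminus W_j)$ is continuous. Hence the map $x_{j-1}\mapsto\vol(B_j\setminus W_j)$ sends Lebesgue measure on $\T\setminus W_j$ to Lebesgue measure on an interval. The integral over $x_{j-1}$ is thus at most $t_j^{-1}\int\varphi$.
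\end{proof}

Call a point $(x,s)$ of $\Pi$ \emph{lonely} if $\Pi$ has no point in $B(x,r_s)\times(0,s)$. A lonely point has a long edge, so it tends to cover the vertices born near it later. For $A\subset\T\times(0,\infty)$, we write $A_s$ for the slice at time $s$ and $|A|=\int\vol(A_s)\,ds$.

\begin{lemma}\label{lem:lonely}
If $|A|<\infty$, then $\P(A\text{ contains no lonely point})\le e^{-|A|/4}$.
\end{lemma}

\begin{proof}
Let $N_t$ count the lonely points of $A$ born by time $t$. Its compensator is
\[
\Lambda_t=\int_0^t\vol\{x\in A_s:\ \Pi\cap(B(x,r_s)\times(0,s))=\emptyset\}\,ds,
\]
so $1_{\{N_t=0\}}e^{\Lambda_t}$ is a bounded martingale with mean $1$. The Cauchy--Schwarz inequality gives
\[
\P(N_\infty=0)\le(\E e^{-\Lambda_\infty})^{1/2}.
\]
By a union bound, $\Lambda_\infty\ge|A|-\sum_{(y,t)\in\Pi}f(y,t)$, where
\[
f(y,t):=\int_t^\infty\vol(A_s\cap B(y,r_s))\,ds .
\]
The part of this integral up to time $s$ is at most $\frac13\log(s/t)$. Consequently,
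\[
e^{f(y,t)}-1\le\int_t^\infty\vol(A_s\cap B(y,r_s))\,(s/t)^{1/3}\,ds .
\]
We have $\int\vol(A_s\cap B(y,r_s))\,dy\le\vol(A_s)/(3s)$ and $\int_0^s(s/t)^{1/3}dt=3s/2$. Hence $\int(e^f-1)\le|A|/2$, and $\E e^{-\Lambda_\infty}\le e^{-|A|/2}$.
\end{proof}

\section{Study of the uncovered tree in high dimension}\label{s:upper}

In this section, we prove Item 2 of both theorems. We set
\[
M:=d^2,\qquad h_*:=1/100,
\]
and we take $d$ larger than an absolute constant whenever needed.

\subsection{Extraction of separated segments}

The \emph{scale} of a vertex $v$ is $h_v:=\min\{\ell_v,\rho(t_v),h_*\}$. Every vertex older than $v$ lies at distance at least $h_v$ from it. We say that $v$ is \emph{near} $y$ if
\[
h_y/4\le h_v\le 4h_y\qquad\text{and}\qquad|x_v-x_y|\le100h_y .
\]
The vertices near $y$ are at mutual distance at least $h_y/4$, so there are at most $801^d$ of them. Likewise, the set $\cN_0:=\{v:\ell_v\ge h_*\}$, which contains the root, has at most $n_0$ elements for some deterministic $n_0=n_0(d)$. Cover $\T$ with finitely many cubes of diameter less than $h_*$. No element of $\cN_0$ is born once every cube is occupied, so
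\begin{equation}\label{eq:initial}
\P(\text{some vertex of $\cN_0$ is born after time }m)\le Ce^{-cm}.
\end{equation}

A \emph{segment} is a sequence $(v_0,\ldots,v_M)$ with $p(v_j)=v_{j-1}$ for $1\le j\le M$. We call $v_0$ its \emph{anchor} and $v_1,\ldots,v_M$ its \emph{inner vertices}. We extract segments from $\cS$ by induction. Suppose that $i$ segments have been chosen, and let $\cN_i$ be the union of $\cN_0$ and of the set of vertices near one of their inner vertices. Look for $v\in\cS$ whose last ancestor in $\cN_i$ (possibly $v$ itself) lies at least $M$ generations above $v$. If there is one, the next segment consists of this ancestor and the $M$ vertices that follow it on the way to $v$. Otherwise, the procedure stops.

If it stops with $i$ segments, then Lemma \ref{lem:S} gives $\sharp\cS\le\kappa^M(n_0+iM\,801^d)$. So there is a constant $C_*=C_*(d)$ such that
\begin{equation}\label{eq:extract}
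\sharp\cS>C_*m\quad\Longrightarrow\quad\text{the procedure yields at least $m$ segments}\qquad(m\ge1).
\end{equation}

\noindent\textbf{Patterns.} The inner vertices of a segment differ from all previously chosen vertices, since the latter belong to $\cN_i$. Its anchor is of one of three kinds.
\begin{itemize}
\item[(a)] It belongs to an earlier segment.
\item[(b)] It is new and belongs to $\cN_0$.
\item[(c)] It is new, lies outside $\cN_0$, and is near an inner vertex $y$ of an earlier segment.
\end{itemize}
In cases (a) and (c), we link the segment to the earlier segment in question. The links make the first $m$ segments into a forest. We turn it into a plane forest arbitrarily and forget the order of extraction. Each node is marked with the kind of its anchor and, in cases (a) and (c), with the rank of the relevant vertex in the earlier segment. The resulting marked forest is the \emph{pattern} of the family.

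There are at most $4^m$ plane forests with $m$ nodes, hence at most $(8M+8)^m$ patterns. We only need those with at most $n_0$ anchors of kind (b), and in which each vertex is the predecessor of at most $\kappa$ inner vertices.

\medskip

\noindent\textbf{Configurations.} A \emph{configuration} $F$ of a given pattern assigns a point $(x_v,t_v)$ to each distinct vertex $v$ of the pattern. From now on, lengths and scales are the following functions of $F$ alone.
\begin{itemize}
\item For an inner vertex $v$, $\ell_v$ is the distance to its predecessor and $h_v:=\min\{\ell_v,\rho(t_v)\}$.
\item For an anchor $a$ of kind (b), $h_a:=\min\{\rho(t_a),h_*\}$.
\item For an anchor $a$ of kind (c), $h_a:=h_y/4$.
\end{itemize}
For the extracted family, these are the true scales in the first two cases, and a lower bound for the true scale in the third. Suppose that all vertices of $\cN_0$ are born by time $m$. Then the extracted configuration is \emph{admissible}, in the following sense.
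\begin{itemize}
\item[(A1)] Birth times increase along each segment, and $\ell_v<h_*$ for all inner vertices $v$.
\item[(A2)] If $u,v\in F$ and $t_u<t_v$, then $|x_u-x_v|\ge h_v$. If $v$ is inner, then $|x_u-x_v|\ge\ell_v$.
\item[(A3)] If $v,v'$ are inner vertices of different segments and $1/4\le h_v/h_{v'}\le4$, then $|x_v-x_{v'}|>100\min\{h_v,h_{v'}\}$.
\item[(A4)] An anchor $a$ of kind (b) satisfies $t_a\le m$. An anchor $a$ of kind (c) satisfies $|x_a-x_y|\le400h_a$ and $t_a\,\omega(h_a)\le1$.
\end{itemize}
For $v\in F$, we measure how early $v$ is born, given its scale, by
\[
\eta_v:=\log\frac1{t_v\,\omega(h_v)}\ge0 .
\]
For a segment $(v_0,\ldots,v_M)$ with birth times $t_0,\ldots,t_M$, we define $\zeta_1,\ldots,\zeta_M$ by \eqref{eq:zeta} and we set
\[
g_j:=\log(t_j/t_{j-1}),\qquad L:=\sharp\{j:\ t_j\ge2^dt_0\}.
\]
Finally, let $\Pi'$ be a unit Poisson process. We denote by $q(F)$ the probability that, in the tree built on $\Pi'\cup F$, every inner vertex of $F$ has its predecessor as its parent and is not covered.

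\begin{prop}\label{prop:main}
There is an integrable function $\varphi:(0,\infty)\to(0,\infty)$, independent of $d$, such that for $d$ large enough and every admissible $F$,
\[
q(F)\le\prod_{\substack{\text{anchors $a$ of}\\ \text{kind (b) or (c)}}}e^{1+\eta_a/2}\;\prod_{\text{segments}}\Bigl(2^{-dL/96}\exp\Bigl(-\frac{g_1}{48d\kappa}-\sum_{j=2}^M\frac{g_j}{48d}\Bigr)\prod_{j=1}^M\varphi(\zeta_j)\Bigr).
\]
\end{prop}

The factor $2^{-dL/96}$ is the price paid by each vertex for not being covered shortly before its birth. The exponential factor makes long waits between a parent and its child summable. We deduce the upper bounds from this proposition before proving it.

\subsection{Proof of Theorems \ref{thm:K} and \ref{thm:R}, Item 2}

\begin{proof}[Proof of Theorem \ref{thm:R}, Item 2, using Proposition \ref{prop:main}]
By \eqref{eq:initial}, \eqref{eq:extract} and the Mecke formula,
\begin{equation}\label{eq:union}
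\P(\sharp\cS>C_*m)\le Ce^{-cm}+\sum_{\text{patterns}}\ \int_{F\text{ admissible}}q(F)\,dF .
\end{equation}
Fix a pattern and insert the bound of Proposition \ref{prop:main}. Of the admissibility conditions, we keep only (A4), the increase of birth times, and the conditions $x_{j-1}\notin W_j$ within each segment, which follow from (A2). We integrate one segment at a time, starting from the leaves of the forest.

Consider first the inner vertices of a segment, its anchor being fixed. Let $C_0:=\int\varphi$, an absolute constant. By Lemma \ref{lem:record}, integrating the positions gives at most $C_0^M/(t_1\cdots t_M)$, and $\prod_j dt_j/t_j=\prod_j dg_j$. On the set where $L=M-k$, we have $g_1+\cdots+g_k<d\log2$, so the first $k$ gaps contribute at most $d^k/k!$. Each remaining gap contributes at most $48d\,2^{-d/96}$, with an extra factor $\kappa$ for $g_1$. For $d$ large, $48C_0d\,2^{-d/96}\le1/2$. The integral over the inner vertices is then at most
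\[
\kappa\sum_{k=0}^M\frac{(C_0d)^k}{k!}\,2^{-(M-k)}\le3^d\,e^{2C_0d}\,2^{-d^2}.
\]
Next, by (A4), an anchor of kind (c) contributes at most
\[
e\,\omega(400h_a)\int_0^{1/\omega(h_a)}\frac{dt}{\sqrt{t\,\omega(h_a)}}=2e\,400^d,
\]
and an anchor of kind (b) contributes at most $e\,(m+2/\omega(h_*))$. The sum in \eqref{eq:union} is therefore bounded by
\[
\Bigl(e\,\bigl(m+2/\omega(h_*)\bigr)\Bigr)^{n_0}\Bigl((8d^2+8)\cdot2e\,400^d\cdot3^de^{2C_0d}\,2^{-d^2}\Bigr)^m .
\]
The last bracket is less than $e^{-1}$ once $d$ exceeds an absolute constant. Hence $\P(\sharp\cS>C_*m)\le Ce^{-cm}$, and we conclude with Lemma \ref{lem:S}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}, Item 2]
Take $K=\lfloor C\log(1/\eps)\rfloor$ with $C$ large. Return $\cR_n$ if it has at most $K$ elements, and any $K$ vertices otherwise. The error probability is at most $\P(\sharp\cR_\infty>K)\le\eps$.

To test whether $v\in\cR_n$, root the observed tree at $v$. For each $u\ne v$, draw an arrow from the parent of $u$ to $u$. Draw also an arrow from $u$ to every other point that is strictly closer to $u$ than this parent. The feasible orders starting with $v$ are exactly the orders that respect all arrows. So $v\in\cR_n$ if and only if there is no directed cycle, which can be checked in time $O(n^2)$.
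\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

Fix an admissible configuration $F$. For an inner vertex $v$, set $\xi_v:=t_v\,\omega(\ell_v)$, and let $\zeta_v$ be the quantity \eqref{eq:zeta} attached to $v$ in its segment. Then
\[
\zeta_v\le\xi_v\qquad\text{and}\qquad\eta_v=\log_+(1/\xi_v).
\]
We prove four bounds on $q(F)$ and then take a geometric mean. The first two come from the absence of closer parents, and the last two from the absence of covering points.

\begin{lemma}\label{lem:empty}
With sums running over inner vertices, we have
\begin{align}
q(F)&\le\exp\Bigl(-\frac12\sum_{v:\ 1\le\xi_v\le10^d}\zeta_v\Bigr),\label{eq:b1}\\
q(F)&\le\exp\Bigl(-\frac{3^{-d}}{16}\sum_{v:\ \xi_v>10^d}\sqrt{\xi_v}\Bigr).\label{eq:b2}
\end{align}
\end{lemma}

\begin{proof}
On the event defining $q(F)$, the process $\Pi'$ has no point in $B(x_v,\ell_v)\times(0,t_v)$ for any inner vertex $v$.

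For \eqref{eq:b1}, attach to the $j$-th vertex of a segment the set $(B_j\setminus W_j)\times(t_j/2,t_j)$, which has volume $\zeta_j/2$. Within a segment, these sets are disjoint. If $1\le\xi_v\le10^d$, then $h_v=\rho(t_v)$ and $\ell_v\le10h_v$. For two such vertices in different segments whose time intervals meet, the scales differ by a factor at most $2$. Their balls are then disjoint by (A3). This proves \eqref{eq:b1}.

For \eqref{eq:b2}, fix $k\ge0$ and consider the inner vertices with $2^k<\xi_v\le2^{k+1}$. If $2^n<t_v\le2^{n+1}$, attach to $v$ the set $B(x_v,\ell_v/3)\times(2^{n-1},2^n)$, which has volume at least $3^{-d}\xi_v/4$. Two vertices with the same $n$ have lengths within a factor $4^{1/d}\le2$, so these sets are disjoint by (A2). Hence $q(F)\le\exp(-3^{-d}\sum\xi_v/4)$, where the sum is over this class. Take the geometric mean of these bounds with weights $2^{-k/2}/4$, whose sum is less than $1$. Since $2^{-k/2}\xi_v\ge\sqrt{\xi_v}$ in class $k$, we obtain \eqref{eq:b2}.
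\end{proof}

We now turn to covering. A vertex of $F$ is \emph{present} at time $s$ if it is born before $s$. Let $v$ be an inner vertex of a segment with anchor $a$. We say that $(x,s)$ \emph{threatens} $v$ if
\begin{itemize}
\item $t_a<s<t_v$ and $|x-x_v|<r_s$;
\item $x$ is strictly closer to $x_v$ than to every vertex of $F$ present at time $s$.
\end{itemize}
Suppose that the inner vertices have the prescribed parents, and that a lonely point $u$ of $\Pi'$ threatens $v$. Then $x_v\in B_u$. Moreover $u\notin\Gamma(v)$, because all ancestors of $v$ born after $t_a$ belong to $F$. So $u$ covers $v$. By Lemma \ref{lem:lonely},
\begin{equation}\label{eq:threat}
q(F)\le e^{-|A|/4}\qquad\text{for every measurable set $A$ of threatening points.}
\end{equation}

The present vertices may shield the future ones, and we must bound this effect. A vertex $v$ present at time $s$ is \emph{settled} if $h_v>8r_s$, and \emph{unsettled} otherwise. By (A2), two settled vertices are more than $8r_s$ apart. A vertex $v$ can be unsettled only when $t_v<s\le8^de^{\eta_v}t_v$. So the number $U_s$ of unsettled vertices satisfies
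\begin{equation}\label{eq:unsettled}
\int_0^\infty U_s\,\frac{ds}s\le D,\qquad\text{where }D:=\sum_{v\in F}(\eta_v+3d).
\end{equation}
All the geometry in the next two proofs takes place in balls of radius less than $1/4$, where the torus is Euclidean.

\begin{lemma}\label{lem:wait}
We have
\begin{equation}\label{eq:b3}
q(F)\le\exp\Bigl(-\frac1{48}\sum_{\text{segments}}\Bigl(\frac{g_1}\kappa+\sum_{j=2}^Mg_j\Bigr)+\frac1{24}\sum_{v\text{ inner}}\log_+(3\xi_v)+\frac D{12}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Call a vertex \emph{isolated} at time $s$ if it is settled and no other present vertex lies within distance $4r_s$ of it. A settled vertex which is not isolated lies within $4r_s$ of an unsettled one. Each unsettled vertex lies within $4r_s$ of at most one settled vertex. Thus at most $2U_s$ present vertices are not isolated.

For each $w\in F$ which is the predecessor of some inner vertex, let $w'$ be the youngest such inner vertex, and set $G_w:=\log(t_{w'}/t_w)$. Say that $w$ is \emph{active} at time $s$ if $t_w<s<t_{w'}$, if $w$ is isolated, and if $\ell_{w'}\le r_s$. In that case, consider the half-ball
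\[
\{x\in B(x_{w'},r_s):\ \langle x-x_{w'},\,x_{w'}-x_w\rangle\ge0\}.
\]
Its points are closer to $x_{w'}$ than to $x_w$, and they are more than $2r_s$ away from the other present vertices. So they threaten $w'$. The half-balls of distinct active vertices are disjoint, and each has volume $1/(6s)$. Let $A_s$ be their union.

The condition $\ell_{w'}\le r_s$ fails only if $s>t_{w'}/(3\xi_{w'})$. Together with \eqref{eq:unsettled}, this gives
\[
6|A|\ge\sum_wG_w-\sum_{v\text{ inner}}\log_+(3\xi_v)-2D .
\]
Among the inner vertices with predecessor $w$, at most one has rank $j\ge2$ in its segment, and at most $\kappa$ have rank $1$. Each of their gaps is at most $G_w$. Hence
\[
\sum_wG_w\ge\frac12\sum_{\text{segments}}\Bigl(\frac{g_1}\kappa+\sum_{j=2}^Mg_j\Bigr),
\]
and the lemma follows from \eqref{eq:threat}.
\end{proof}

The last bound uses high dimension in an essential way. It says that the vertices of a segment are threatened from almost disjoint regions.

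\begin{lemma}\label{lem:gain}
For $d$ large enough, we have
\begin{equation}\label{eq:b4}
q(F)\le\exp\Bigl(-\frac{d\log2}{24}\sum_{\text{segments}}L+\frac1{24}\sum_{v\text{ inner}}\eta_v+\frac D{12d}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Call an inner vertex $v$, with anchor $a$, a \emph{target} at time $s$ if $t_a<s<t_v$ and $r_s\le2h_v$. Let $Q_s$ be the number of targets. The condition $r_s\le2h_v$ holds as soon as $s\ge2^{-d}e^{\eta_v}t_v$. Therefore,
\begin{equation}\label{eq:targets}
\int_0^\infty Q_s\,\frac{ds}s\ge d\log2\sum_{\text{segments}}L-\sum_{v\text{ inner}}\eta_v .
\end{equation}
A target also satisfies $h_v\le\rho(s)\le2r_s$, so the scales of all targets lie in $[r_s/2,2r_s]$. By (A3), targets in different segments are more than $50r_s$ apart.

To each target $v$, attach the set of points of $B(x_v,r_s)$ which are strictly closer to $x_v$ than to any present vertex and to any other target. These sets are disjoint and consist of threatening points. Let $A_s$ be their union.

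By (A2), each competitor of $v$, whether a present vertex or another target, lies at distance at least $r_s/2$ from $x_v$. It removes from $B(x_v,r_s)$ a cap bounded by a hyperplane at distance at least $r_s/4$ from the center. Such a cap fits in a ball of radius $r_s\sqrt{15/16}$, so it takes up a fraction at most $\delta:=(15/16)^{d/2}$ of the volume.

Competitors farther than $2r_s$ remove nothing. Within distance $2r_s$ of $x_v$, there are at most $M-1$ other targets and at most one settled vertex. Furthermore, an unsettled vertex is within $2r_s$ of at most $M$ targets, since these must all belong to one segment. It follows that
\[
3s\vol(A_s)\ge(1-M\delta)\,Q_s-M\delta\,U_s\ge\frac{Q_s}2-\frac{U_s}d
\]
for $d$ large, because $M\delta=d^2(15/16)^{d/2}\le1/d$. We integrate against $ds/(3s)$ and conclude with \eqref{eq:threat}, \eqref{eq:unsettled} and \eqref{eq:targets}.
\end{proof}

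\begin{proof}[Proof of Proposition \ref{prop:main}]
Raise \eqref{eq:b1}, \eqref{eq:b2} and \eqref{eq:b4} to the power $1/4$, raise \eqref{eq:b3} to the power $1/d$, and multiply. For $d\ge4$, the exponents sum to at most $1$, so the product bounds $q(F)$.

The terms involving $L$ and the gaps $g_j$ are those of the statement. The terms involving $D$ and $\eta_v$ give each vertex of $F$ a factor at most
\[
\exp\Bigl(\frac{\eta_v}{96}+\Bigl(\frac1{12d}+\frac1{48d}\Bigr)(\eta_v+3d)\Bigr)\le e^{1+\eta_v/2}.
\]
This accounts for the anchors. For an inner vertex, write $\xi=\xi_v$ and $\zeta=\zeta_v\le\xi$. Its total remaining factor is at most $e$ times
\[
\begin{cases}
3\,\xi^{-1/2}&\text{if }\xi<1,\\[2pt]
(3\xi)^{1/(24d)}\,e^{-\zeta/8}&\text{if }1\le\xi\le10^d,\\[2pt]
(3\xi)^{1/(24d)}\exp(-3^{-d}\sqrt\xi/64)&\text{if }\xi>10^d.
\end{cases}
\]
In the second case, the prefactor is bounded by an absolute constant. In the third case, $3^d\le\xi^{0.48}$, so $3^{-d}\sqrt\xi\ge\xi^{1/50}$ and the expression is at most an absolute constant times $(1+\xi)^{-2}$. In all cases, the factor is at most
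\[
\varphi(\zeta):=C_1\bigl((1+\zeta^{-1/2})e^{-\zeta/8}+(1+\zeta)^{-2}\bigr)
\]
for an absolute constant $C_1$. This function is integrable.
\end{proof}

\section{Many possible roots}\label{s:lower}

This last section proves Item 1 of both theorems, for every $d\ge2$. As in \cite{BDL,BMMS}, we force the beginning of the process into a configuration in which the root is hard to recognize. A path would cost $e^{-\Theta(k\log k)}$ for $k$ vertices, because it can grow in very few orders. We use instead a branching tree that fills the space and can grow in $k!\,e^{-O(k)}$ orders.

\subsection{A tree on the grid}

For a rooted tree, let $s(z)$ be the number of descendants of $z$, including $z$.

\begin{lemma}\label{lem:grid}
Let $d\ge2$ and $N=2^q$ with $q\ge1$. The grid $\{0,\ldots,N-1\}^d$ has a spanning tree, rooted at $0$, with height at most $dN$ and $\prod_zs(z)\le e^{CN^d}$.
\end{lemma}

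\begin{proof}
For $0<i<N$, let $\nu(i)$ be the exponent of $2$ in $i$, and set $\nu(0):=q$. The parent of $z\ne0$ is obtained by subtracting $1$ from the first coordinate of $z$ with minimal $\nu$. This coordinate is not zero, and the bound on the height is clear.

Let $\gamma(z)$ be the second smallest of $\nu(z_1),\ldots,\nu(z_d)$, counted with multiplicity. The $d-1$ coordinates left unchanged have $\nu\ge\gamma(z)$, so $\gamma$ does not decrease from a vertex to its parent. Hence, on the way from a descendant of $z$ to $z$, we never subtract $1$ from a multiple of $2^{\gamma(z)+1}$. Each coordinate thus decreases by less than $2^{\gamma(z)+1}$, and $s(z)\le2^{d(\gamma(z)+1)}$.

If $\gamma(z)=j$, then at least $d-1$ coordinates of $z$ are multiples of $2^j$. There are at most $dN^d2^{-j(d-1)}$ such points. Since $d\ge2$,
\[
\sum_z\log s(z)\le d^2N^d\sum_{j\ge0}(j+1)2^{-j}=4d^2N^d.\qedhere
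\]
\end{proof}

Insert a new vertex in the middle of each edge of this tree. We obtain a tree $\tau$ with $k:=2N^d-1$ vertices and height at most $2dN$. Its product of subtree sizes is still at most $e^{Ck}$. Rescale $\tau$ so that its edges have length $b:=1/(4N)$, and view it inside $[0,1/2)^d\subset\T$. Vertices which are not adjacent in $\tau$ are then at distance at least $\sqrt2\,b$.

Put a ball of radius $b/10$ around each vertex. Points in two such balls are less than $1.2\,b$ apart if the vertices are adjacent, and more than $1.2\,b$ apart otherwise. This has the following consequence.
\begin{itemize}
\item[($*$)] Choose one point in each ball, and root $\tau$ at any vertex. If the points are inserted so that each comes after its parent, then the nearest-neighbor tree has exactly the edges of $\tau$.
\end{itemize}

Let $\mathcal{E}$ be the event that $X_1,\ldots,X_k$ occupy the $k$ balls, in an order in which every vertex follows its parent for the original rooting. The number of such orders is $k!/\prod_zs(z)$, by the hook formula for trees \cite[Section 5.1.4]{Knuth}. Each ball has volume at least $c/k$, so
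\begin{equation}\label{eq:E}
\P(\mathcal{E})\ge k!\,e^{-Ck}(c/k)^k\ge e^{-C'k}.
\end{equation}

\subsection{Proof of Theorems \ref{thm:K} and \ref{thm:R}, Item 1}

\begin{proof}[Proof of Theorem \ref{thm:R}, Item 1]
On $\mathcal{E}$, all of $X_1,\ldots,X_k$ are possible roots by ($*$). Consecutive values of $k=2^{qd+1}-1$ have bounded ratio, so \eqref{eq:E} gives the claim for all integers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}, Item 1]
Let $n\ge k$, and consider an algorithm returning fewer than $k$ points. Condition on the unordered set $\{X_1,\ldots,X_n\}$ and on the internal randomness of the algorithm. The order of arrival is then uniform among the $n!$ possible orders.

Take an order for which $\mathcal{E}$ holds. One of its first $k$ points, say $v$, is not returned. Form a new order by listing first the path from $v$ to the root, starting with $v$, and then all the other points in their original relative order. By ($*$), the first $k$ points still span $\tau$. The later points see the same sets of predecessors as before. So the observation is unchanged, while the root is now $v$, and the algorithm fails on the new order.

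The original order can be recovered from the new one if we know the set of ranks originally occupied by the path. This set consists of $1$ and of at most $2dN$ elements of $\{2,\ldots,k\}$. Each new order therefore arises from at most $k^{2dN}$ original orders. Averaging over the conditioning, and using $N\le\sqrt k$, we get
\[
\P(X_1\text{ is not returned})\ge k^{-2dN}\,\P(\mathcal{E})\ge e^{-C''k}\qquad\text{for all }n\ge k.
\]
Hence $K_d(\eps)\ge k$ whenever $\eps<e^{-C''k}$. The largest such $k$ of the form $2^{qd+1}-1$ is at least $c\log(1/\eps)$ for small $\eps$, which completes the proof.
\end{proof}

\end{document}
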